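\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ERisk}{ERisk}
\DeclareMathOperator{\Util}{NegUtil}
\DeclareMathOperator{\TR}{TR}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Smax}{S_{\max}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\NPco}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\lead}[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Proof of Memoryless Determinacy\\ for Entropic Risk in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baier, Chatterjee, Meggendorfer and Piribauer showed that turn-based stochastic games with the \emph{entropic risk} of the total reward as objective are determined, and that both players have optimal memoryless deterministic strategies.
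We prove this theorem from first principles in less than a page.
The proof minimizes the sum of the entries over all vectors that satisfy the Bellman inequality strictly, and it reads both strategies off a minimizing sequence.
It uses no determinacy theorem, fixed-point theorem, auxiliary game or graph analysis.
We also give short proofs of their decidability, complexity and approximation theorems.
\end{abstract}

\section{Introduction}

\lead{Stochastic Games and Risk.}
In a turn-based stochastic game (SG), two players with opposite interests steer a finite probabilistic system and collect rewards along the way.
A player who dislikes bad outcomes may judge the total reward $X$ by its entropic risk $-\frac1\gamma\log_b\E[b^{-\gamma X}]$ instead of its mean.
The central theorem of Baier, Chatterjee, Meggendorfer and Piribauer~\cite{BCMP} says that these games have a value, and that both players attain it without memory or randomization.
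Their algorithms all build on this fact.

\lead{Existing Proofs.}
In~\cite{BCMP}, determinacy comes from Borel determinacy~\cite{Martin}.
The strategies come from a reduction to reachability games and the known theorem for those games~\cite{Condon}.
Reachability is itself a special case of the entropic objective, so the cited theorem contains the difficulty.
That difficulty is a lack of progress: a player can keep choosing actions that preserve the value and never collect anything.
The usual remedies are to rank the value-preserving actions by a graph argument, or to solve a family of discounted games and compare them with the original one.

\lead{Strict Inequalities.}
A vector that satisfies the Bellman inequality \emph{strictly} forces progress, as Everett~\cite{Everett} observed.
What has to be shown is that such vectors come arbitrarily close to the value.
This turns out to be immediate.
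If an entry is too large, we lower it, and monotonicity preserves all the strict inequalities.

\subsection{Our results}
Table~\ref{tbl:overview} compares the tools used here with those of~\cite{BCMP}.
\begin{enumerate}
\item \emph{Determinacy and Strategy Complexity.}
Our main contribution is the proof of Theorem~\ref{thm:main}, which is contained in Sections~\ref{sub:bounds} and~\ref{sub:main}.
It allows arbitrary non-negative real rewards, infinite total reward, and randomized history-dependent opponents.
The strategies are optimal from all states at once.

\item \emph{Exact Computation.}
The same proof yields a system of inequalities for the threshold problem.
It replaces a system in the arXiv version of~\cite{BCMP} that accepts some negative instances (Remark~\ref{rem:gap}).
We recover decidability under Schanuel's conjecture, and membership in $\exists\R$ for rational inputs.
For small algebraic instances we recover the bound $\NPco$, and polynomial time for Markov decision processes (MDPs).
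The exact optimal utility of such an MDP is computed in polynomial time, where~\cite{BCMP} gives polynomial space.

\item \emph{Approximate Computation.}
We recover the approximation theorem from one estimate for linear systems, with no dependence on the smallest positive reward.
\end{enumerate}

\begin{table}[t]
\caption{The theorems of~\cite{BCMP} and the tools behind their proofs.}
\label{tbl:overview}
\centering\small
\begin{tabular}{p{3.9cm}p{5.6cm}p{4.9cm}}
\toprule
result & in \cite{BCMP} & here\\
\midrule
memoryless determinacy (Thm.~\ref{thm:main}) & Borel determinacy; memoryless optimality in reachability games & compactness of $[0,1]^S$\\[2pt]
threshold problem (Thms.~\ref{thm:schanuel}, \ref{thm:etr}) & qualitative preprocessing; theories of the reals & theories of the reals\\[2pt]
small algebraic instances (Thm.~\ref{thm:small}) & linear programming and elimination over number fields~\cite{Beling} & rounding; a norm bound; rational MDPs\\[2pt]
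approximation (Thm.~\ref{thm:approx}) & robustness of concurrent parity games~\cite{Robust} & rounding; rational MDPs\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
The closest earlier work is Everett's theory of recursive games~\cite{Everett}; see~\cite{HKLMT} for a modern account.
Our strict vectors are a special case of his, and Lemmas~\ref{lem:min} and~\ref{lem:max} are versions of his result that such inequalities give guarantees to the players.
To show that the two guarantees meet, Everett uses an induction on the number of states and analyses games in which one state is replaced by a variable payoff.
We replace this by one minimization.
The idea of lowering a supersolution locally is that of Perron's method~\cite{Perron}.

The discounting approach goes back to~\cite{Shapley,Blackwell,LL}, and we borrow from it the pigeonhole step that selects one strategy along a sequence.
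Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST} give an elementary treatment of concurrent reachability games through finite-horizon values, martingales and games with added leaks.
The submartingale argument in Lemma~\ref{lem:min} is standard and appears there too.
Thus the ingredients of our proof are classical, and what we offer is their combination into a direct argument.

On the algorithmic side, the second vector in Lemma~\ref{lem:system} plays the role of the ranking functions in certificates for MDPs~\cite{Certificates}.
Combining approximation with a separation bound is a standard way to obtain exact answers~\cite{Condon,HKLMT}.
Gallego-Hern\'andez and Mansutti~\cite{GM} remove Schanuel's conjecture from the threshold problem for certain fixed values of $b^{-\gamma}$.

\section{Preliminaries}

\paragraph*{Markov Chains, MDPs, and Stochastic Games}
An \emph{SG} has a finite set of states $S$, partitioned into Maximizer states $\Smax$ and Minimizer states $\Smin$.
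Each state $s$ has a finite non-empty set $A(s)$ of actions, and each $a\in A(s)$ has a probability distribution $\Delta(s,a,\cdot)$ on $S$.
An \emph{MDP} is an SG in which only one player has choices, and a \emph{Markov chain (MC)} is one in which neither has.

A \emph{strategy} assigns a distribution on $A(s)$ to each history that ends in a state $s$ of its player.
It is \emph{memoryless deterministic (MD)} if it fixes one action per state.
We write $\sigma$ for strategies of Maximizer and $\tau$ for those of Minimizer.
A profile $(\sigma,\tau)$ and a start state $s$ define a random sequence of states $s=s_0,s_1,\dots$, with expectation $\E_s^{\sigma,\tau}$.
Vectors in $\R^S$ are compared entrywise.

\paragraph*{Objectives}
Given rewards $r\colon S\to\R_{\ge0}$, the \emph{total reward} is $\TR=\sum_{i\ge0}r(s_i)\in[0,\infty]$.

\section{Entropic Risk}

\subsection{Entropic Risk in SGs}
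Fix a basis $b>1$ and a risk aversion factor $\gamma>0$.
With $b^{-\infty}=0$ and $\log_b0=-\infty$, put
\[
\ERisk_s(\sigma,\tau)=-\tfrac1\gamma\log_b\E_s^{\sigma,\tau}\bigl[b^{-\gamma\TR}\bigr],
\qquad
\ERisk^*(s)=\sup_\sigma\inf_\tau\ERisk_s(\sigma,\tau).
\]
The \emph{threshold problem} asks, for a state $\hat s$ and a number $t$, whether some $\sigma$ achieves $\ERisk_{\hat s}(\sigma,\tau)\ge t$ against every $\tau$.
By Theorem~\ref{thm:main} below, this is the same as $\ERisk^*(\hat s)\ge t$.
We assume $t\ge0$, as the answer is otherwise yes.

\subsection{Exponential Utility}
As in~\cite{BCMP}, we work with the expectation inside the logarithm.
Let
\[
d(s)=b^{-\gamma r(s)},\qquad U_j=\prod_{i<j}d(s_i),\qquad U=\lim_{j\to\infty}U_j=b^{-\gamma\TR},\qquad \Util_s(\sigma,\tau)=\E_s^{\sigma,\tau}[U].
\]
Maximizer wants $\Util$ to be \emph{small}.
For $v\in\R^S$ define
\[
Q_v(s,a)=d(s)\sum_{s'\in S}\Delta(s,a,s')\,v(s'),
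\qquad
(Fv)(s)=\begin{cases}\min_{a\in A(s)}Q_v(s,a)&\text{if }s\in\Smax,\\ \max_{a\in A(s)}Q_v(s,a)&\text{if }s\in\Smin.\end{cases}
\]
The Bellman operator $F$ is monotone and continuous, and it maps $[0,1]^S$ into itself.
An MD strategy is \emph{greedy for $v$} if it picks an action attaining this minimum or maximum in each state of its player.

\begin{definition}
A vector $w\in[0,1]^S$ is \emph{strict} if $(Fw)(s)<w(s)$ for every $s$ with $w(s)<1$.
\end{definition}

\begin{example}\label{ex:wait}
Let $b=2$ and $\gamma=1$, and let Maximizer own three states $x,y,z$ with rewards $0,1,0$.
In $x$, the action \texttt{wait} loops and the action \texttt{go} leads to $y$.
State $y$ leads to $z$, which is absorbing.
The optimal utilities are $(\frac12,\frac12,1)$.
For this vector \texttt{wait} is greedy, although waiting forever earns nothing.
For the nearby strict vectors $(\frac12+2\delta,\frac12+\delta,1)$, with $0<\delta<\frac14$, only \texttt{go} is greedy.
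\end{example}

\section{Basic Properties and Decidability}

We first show what each player can guarantee by greedy play, and then that the two guarantees meet.
The threshold problem is treated afterwards.

\subsection{Guarantees of Greedy Strategies}\label{sub:bounds}

\begin{lemma}\label{lem:min}
Let $v\in[0,1]^S$ satisfy $v\le Fv$, and let $\tau$ be greedy for $v$.
Then $\Util_s(\sigma,\tau)\ge v(s)$ for all $s$ and $\sigma$.
\end{lemma}
\begin{proof}
Whoever owns $s_j$, the action $a$ played there satisfies $Q_v(s_j,a)\ge(Fv)(s_j)\ge v(s_j)$.
Conditioning on the first $j$ steps gives $\E[U_{j+1}v(s_{j+1})]\ge\E[U_jv(s_j)]$.
Hence $v(s)\le\E[U_jv(s_j)]\le\E[U_j]$, and $\E[U_j]\to\E[U]$ by bounded convergence.
\end{proof}

\begin{lemma}\label{lem:max}
Let $w$ be strict, and let $\sigma$ be greedy for $w$.
Then $\Util_s(\sigma,\tau)\le w(s)$ for all $s$ and $\tau$.
\end{lemma}
\begin{proof}
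Put $u(s)=\sup_\tau\Util_s(\sigma,\tau)$.
Suppose that $M=\max(u-w)$ is positive, and let $s$ attain it.
Then $w(s)<u(s)\le1$.
Whoever owns $s$, the first action $a$ played from $s$ satisfies $Q_w(s,a)\le(Fw)(s)$.
From the successor $s'$, the play follows $\sigma$ and some Minimizer strategy, so the remaining factors of $U$ have an expected product of at most $u(s')\le w(s')+M$.
Since $d(s)\le1$ and $w$ is strict, we get the contradiction
\[
u(s)\le(Fw)(s)+M<w(s)+M=u(s).\qedhere
\]
\end{proof}

\subsection{Determinacy and Strategy Complexity}\label{sub:main}

\begin{theorem}\label{thm:main}
There are MD strategies $\sigma^*$ and $\tau^*$ such that, for all states $s$ and all strategies $\sigma$ and $\tau$,
\[
\ERisk_s(\sigma,\tau^*)\le\ERisk_s(\sigma^*,\tau^*)\le\ERisk_s(\sigma^*,\tau).
\]
The reverse inequalities hold for $\Util$.
In particular, the game is determined for both objectives, and $\sigma^*$ and $\tau^*$ are optimal from every state.
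\end{theorem}
\begin{proof}
The all-ones vector is strict.
Let $m$ be the infimum of $\sum_sw(s)$ over all strict vectors $w$, and take strict vectors $w_1,w_2,\dots$ whose sums tend to $m$.
The cube $[0,1]^S$ is compact and there are finitely many MD strategies.
So, after passing to a subsequence, $w_k$ converges to a vector $v^*$ and one Maximizer strategy $\sigma^*$ is greedy for every $w_k$.

We claim that $v^*\le Fv^*$.
Otherwise $(Fv^*)(s)<c<v^*(s)$ for some state $s$ and number $c$, and so $(Fw_k)(s)<c<w_k(s)$ for all large $k$.
Lower the entry $w_k(s)$ to $c$.
This raises no entry of $Fw_k$, so the new vector is still strict.
But the sums of the new vectors tend to $m-(v^*(s)-c)<m$, a contradiction.

Let $\tau^*$ be a Minimizer strategy that is greedy for $v^*$.
Lemmas~\ref{lem:max} and~\ref{lem:min} give
\[
\Util_s(\sigma^*,\tau)\le\lim_kw_k(s)=v^*(s)\le\Util_s(\sigma,\tau^*)
\]
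for all $s,\sigma,\tau$.
In particular $v^*(s)=\Util_s(\sigma^*,\tau^*)$.
Now apply the decreasing map $-\frac1\gamma\log_b$.
\end{proof}

From now on, $v^*$ denotes this vector of optimal utilities.
Thus $\ERisk^*(\hat s)\ge t$ if and only if $v^*(\hat s)\le\theta$, where $\theta=b^{-\gamma t}$.

\begin{remark}
The proof works for every function $d\colon S\to[0,1]$.
If $d$ is $0$ on a target set and $1$ elsewhere, then $U$ indicates that the target is avoided.
So memoryless determinacy of reachability games is a special case of what we have proved.
\end{remark}

\subsection{System of Inequalities}

\begin{lemma}\label{lem:system}
We have $\ERisk^*(\hat s)\ge t$ if and only if there are $v,h\in[0,1]^S$ with $v(\hat s)\le\theta$ such that, in every state $s$, either $v(s)=h(s)=1$ or
\begin{equation}\label{eq:system}
Q_v(s,a)\le v(s)\quad\text{and}\quad Q_h(s,a)<h(s)
\end{equation}
holds for some $a\in A(s)$ if $s\in\Smax$, and for all $a\in A(s)$ if $s\in\Smin$.
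\end{lemma}
\begin{proof}
Given $v$ and $h$, the vector $(1-\lambda)v+\lambda h$ is strict for all $\lambda\in(0,1]$, because $Q_v$ is linear in $v$.
By Lemma~\ref{lem:max} it is at least $v^*$.
Letting $\lambda\to0$ gives $v^*(\hat s)\le v(\hat s)\le\theta$.

Conversely, take $w_k$ and $\sigma^*$ from the proof of Theorem~\ref{thm:main}.
Choose $k$ such that $v^*(s)<1$ implies $w_j(s)<1$ for all $j\ge k$, and put $v=v^*$ and $h=w_k$.
If $v^*(s)=1$, then $h(s)=1$, since $v^*\le w_k$.
Otherwise, let $a=\sigma^*(s)$ if $s\in\Smax$, and let $a$ be arbitrary if $s\in\Smin$.
Then $Q_{w_j}(s,a)\le(Fw_j)(s)<w_j(s)$ for all $j\ge k$.
The cases $j\to\infty$ and $j=k$ give~\eqref{eq:system}.
\end{proof}

\begin{remark}\label{rem:gap}
Sections~4.2 and~4.4 of the July 2023 arXiv version of~\cite{BCMP} describe $v^*$ as the least solution of the Bellman equations with two boundary conditions.
The solution must be $1$ on the set $S_0$ where Minimizer can keep the total reward at zero, and $0$ on the set $S_\infty$ where Maximizer can make it infinite almost surely.
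In Example~\ref{ex:wait} we have $S_0=\{z\}$ and $S_\infty=\emptyset$, and $(0,\frac12,1)$ is such a solution.
It satisfies the system of inequalities given there for every $t$, although $\ERisk^*(x)=1$.
The vector $h$ excludes it.
The same example affects the reduction to reachability, which becomes correct when the target is the added sink instead of $S_0$ (see Lemma~\ref{lem:rational}).
We have not checked these passages in the journal version.
\end{remark}

\subsection{Decidability Subject to Schanuel's Conjecture}

\begin{theorem}\label{thm:schanuel}
Suppose that all input numbers are defined by formulas over $(\R,+,\cdot,<,\exp)$.
If Schanuel's conjecture holds, then the threshold problem is decidable.
\end{theorem}
\begin{proof}
With $\ell$ defined by $\exp(\ell)=b$, we have $d(s)=\exp(-\gamma r(s)\ell)$ and $\theta=\exp(-\gamma t\ell)$.
So the condition of Lemma~\ref{lem:system} is a sentence over this structure.
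Its first-order theory is decidable under Schanuel's conjecture~\cite{MW}.
\end{proof}

\section{The Algebraic Case}

We use the terminology of~\cite{BCMP}.
An instance is \emph{algebraic} if all its numbers are rationals written in binary.
It is \emph{small algebraic} if, in addition, the rewards are integers, and the rewards and the numerators and denominators of $\gamma$ and $t$ are written in unary.

\begin{theorem}\label{thm:etr}
For algebraic instances, the threshold problem is in $\exists\R$, and hence in $\mathsf{PSPACE}$.
\end{theorem}
\begin{proof}
Each of $d(s)$ and $\theta$ has the form $b^{-j/q}$ with integers $j\ge0$ and $q\ge1$ of polynomial bit length.
This number is the unique $x>0$ with $x^qb^j=1$.
Repeated squaring, with one new variable per square, expresses this equation by an existential formula of polynomial size.
Lemma~\ref{lem:system} then gives an existential sentence of polynomial size over the real field.
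Such sentences can be decided in polynomial space~\cite{Canny}.
\end{proof}

For small algebraic instances, distinct candidate values differ by at least $2^{-\mathrm{poly}}$.
We can therefore round the numbers $d(s)$ and solve a rational game.
Appendix~\ref{app:algebraic} carries this out.

\begin{theorem}\label{thm:small}
For small algebraic instances the following hold.
\begin{enumerate}
\item[(a)] The threshold problem is in $\NPco$ for SGs, and in $\mathsf P$ for MDPs and MCs.
\item[(b)] Let $q$ be the denominator of $\gamma$.
The coordinates of $v^*(\hat s)$ in the power basis of $\Q(b^{1/q})$ can be computed in polynomial space for SGs, and in polynomial time for MDPs and MCs.
\end{enumerate}
\end{theorem}

\section{Approximation Algorithms}

Let $L$ be the input size, $r_{\max}$ the largest reward, and $p$ the smallest positive transition probability.
The input may be an algebraic instance.
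More generally, it may contain real numbers that can be approximated to $k$ bits in time polynomial in $k$ and $L$.
In that case we assume that the supports of $\Delta$ and $r$ are given, and that $p$, $\gamma$ and $b-1$ lie in $[2^{-L},2^L]$.

\begin{theorem}\label{thm:approx}
For MCs and MDPs, one can decide whether $\ERisk^*(\hat s)$ is finite and, if so, compute it with absolute error less than $\varepsilon\in(0,1)$, in time polynomial in $L$, $\log(1/\varepsilon)$ and $\gamma r_{\max}\log b$.
For SGs, space polynomial in these quantities suffices.
\end{theorem}

The proof, in Appendix~\ref{app:approx}, uses the same rounding and a lower bound on non-zero utilities.

\section{Conclusion}

Memoryless determinacy for entropic risk follows from two one-step estimates and one minimization over strict vectors.
The minimizing sequence also supplies certificates for the threshold problem.
For small algebraic instances, our proof is a polynomial-time reduction to rational reachability games.
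Faster algorithms for those games therefore carry over, including the quasipolynomial one announced in~\cite{OpenAI}, on which nothing here depends.
Negative rewards remain outside the argument, since both lemmas of Section~\ref{sub:bounds} use $d\le1$.

\appendix

\section{Rounding to Rational Games}\label{app:rounding}

The appendices are needed only for Theorems~\ref{thm:small} and~\ref{thm:approx}.
We regard $d\colon S\to[0,1]$ as part of the game and put $n=|S|$.
For an MD profile $\pi$, write $u_\pi(s)=\Util_s(\pi)$.
Theorem~\ref{thm:main} gives $v^*(s)=\min_\sigma\max_\tau u_{(\sigma,\tau)}(s)$, where both players range over MD strategies.

Fix $\pi$.
Let $P$ be the transition matrix of the induced MC, $B$ the union of its bottom strongly connected components, and $T=S\setminus B$.
Inside a bottom component, every state is almost surely visited infinitely often.
So $u_\pi$ is $1$ on the component if $d\equiv1$ there, and $0$ otherwise.
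With $K=(d(s)P(s,s'))_{s,s'\in T}$, conditioning on the first step gives
\begin{equation}\label{eq:linear}
(I-K)\,u_\pi|_T=y,\qquad y(s)=d(s)\sum_{s'\in B}P(s,s')\,u_\pi(s').
\end{equation}
From every state, $B$ is reached within $n$ steps with probability at least $p^n$.
In the row-sum norm we thus have $\|K\|\le1$ and $\|K^n\|\le1-p^n$.
Hence $I-K$ is invertible, and
\begin{equation}\label{eq:inverse}
\|(I-K)^{-1}\|\le\sum_{j\ge0}\|K^j\|\le np^{-n}.
\end{equation}

\begin{lemma}\label{lem:round}
Change each $d(s)$ and each transition probability by at most $\eta$, so that the result is a game with the same supports and the same set $\{s\mid d(s)=1\}$.
Then every $u_\pi(s)$, and hence every $v^*(s)$, changes by at most $2n^2p^{-n}\eta$.
\end{lemma}
\begin{proof}
Mark the new quantities by primes.
The difference $e=u_\pi-u'_\pi$ vanishes on $B$.
On $T$ it satisfies $(I-K)e=z$, where
\[
z(s)=\sum_{s'\in S}\bigl(d(s)P(s,s')-d'(s)P'(s,s')\bigr)u'_\pi(s').
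\]
As $|z(s)|\le\eta+n\eta\le2n\eta$, the claim follows from~\eqref{eq:inverse}.
\end{proof}

So $k+O(n\log(2/p))$ bits of $d$ and $\Delta$ suffice to write down a \emph{rational game}, that is, one with rational $d$ and $\Delta$, in which all these values are within $2^{-k}$ of the original ones.
To keep a distribution normalized, round all but one of its positive entries down to positive rationals and give the remainder to the last.

We use one textbook fact about algorithms.
In an MDP with rational probabilities, the minimal and maximal probabilities of reaching a set, and MD strategies that attain them, can be computed in polynomial time by linear programming~\cite[Section~10.6]{BK}.

\begin{lemma}\label{lem:rational}
For rational games, the value $v^*(\hat s)$ and an MD profile $\pi$ with $u_\pi(\hat s)=v^*(\hat s)$ can be computed in polynomial space, and in polynomial time for MDPs.
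Deciding $v^*(\hat s)\le x$ for a rational $x$ is in $\NPco$.
\end{lemma}
\begin{proof}
Add an absorbing state $\bot$.
Let action $a$ lead from $s$ to $s'$ with probability $d(s)\Delta(s,a,s')$, and to $\bot$ with probability $1-d(s)$.
Under an MD profile $\pi$, the probability of avoiding $\bot$ for $j$ steps is the expectation of $U_j$ in the original game.
So $1-u_\pi(\hat s)$ is the probability of reaching $\bot$, which settles the case of MDPs.

For SGs, enumerate Maximizer's MD strategies and solve the resulting MDPs.
By Theorem~\ref{thm:main}, the MDP left by $\sigma^*$ certifies $v^*(\hat s)\le x$, and the one left by $\tau^*$ certifies $v^*(\hat s)>x$.
\end{proof}

\section{The Algebraic Case}\label{app:algebraic}

Fix a small algebraic instance; for Theorem~\ref{thm:small}(b), take $t=0/1$.
Let $q$ be the product of the denominators of $\gamma$ and $t$, and put $\alpha=b^{-1/q}\in(0,1)$.
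Then $\theta$ and all $d(s)$ are powers of $\alpha$ with non-negative integer exponents.
Let $\kappa$ be the largest exponent.
Both $q$ and $\kappa$ are polynomially bounded.
Let $c$ be the product of the denominators of the transition probabilities, and put $H=n\kappa+\lceil\log_2(n!\,(2c)^n)\rceil$.

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.
Call a number \emph{short} if it equals $N(\alpha)/D(\alpha)$, where $D(\alpha)\ne0$ and $N,D$ are integer polynomials of degree at most $H$ and length at most $2^H$.
The numbers $0$, $1$ and $\theta$ are short.

After multiplication by $c$, the entries of the system~\eqref{eq:linear} are integer polynomials in $\alpha$ of degree at most $\kappa$ and length at most $2c$.
By Cramer's rule, every $u_\pi(\hat s)$ is short, and therefore so is $v^*(\hat s)$.
Given $\pi$, we can compute $N$ and $D$ in polynomial time by evaluating the two determinants at $0,\dots,H$ and interpolating.

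The following is an instance of Liouville's inequality.

\begin{lemma}\label{lem:gap}
Write $b=b_1/b_2$ with positive integers $b_1,b_2$, and put $C=(2b_1)^{2H+1}$.
Distinct short numbers differ by at least $g=C^{-(q+1)}$.
\end{lemma}
\begin{proof}
The difference is $R(\alpha)/(D_1D_2)(\alpha)$, where $R=N_1D_2-N_2D_1$ has degree at most $2H$ and length at most $2^{2H+1}$.
The denominator has modulus at most $C$.
Since $(b_1\alpha)^q$ is an integer, $\zeta=b_1^{2H}R(\alpha)$ is a non-zero algebraic integer.
There are at most $q$ embeddings of $\Q(\alpha)$ into $\mathbb C$.
Each sends $\alpha$ to a number of modulus $\alpha<1$, and hence $\zeta$ to a number of modulus at most $C$.
The product of the images of $\zeta$ is a non-zero integer.
Thus $|\zeta|\ge C^{-(q-1)}$, and $|R(\alpha)|\ge C^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The number $\log(1/g)$ is polynomially bounded, and powers of $\alpha$ can be approximated by bisection.
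By Lemma~\ref{lem:round}, we can compute in polynomial time a rational game whose values $u'_\pi(\hat s)$ and optimal value $v'$ at $\hat s$ are within $g/5$ of the original ones.
We also compute a rational $\theta'$ within $g/5$ of $\theta$.

(a) If $v^*(\hat s)\le\theta$, then $v'\le\theta'+2g/5$.
Otherwise $v^*(\hat s)\ge\theta+g$ by Lemma~\ref{lem:gap}, and $v'\ge\theta'+3g/5$.
So it suffices to decide whether $v'\le\theta'+g/2$, and Lemma~\ref{lem:rational} applies.

(b) Use Lemma~\ref{lem:rational} to find $\pi$ with $u'_\pi(\hat s)=v'$.
The short numbers $u_\pi(\hat s)$ and $v^*(\hat s)$ differ by at most $2g/5$, so they are equal.
This gives $v^*(\hat s)=N(\alpha)/D(\alpha)$ with known $N$ and $D$.

Let $f\le q$ be the least positive integer for which $\alpha^f$ is rational.
We find it by testing which of $b,b^2,\dots,b^q$ are $q$-th powers of rationals.
The minimal polynomial of $\alpha$ has some degree $j\le f$, and all its roots have modulus $\alpha$.
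Its constant term $\pm\alpha^j$ is rational, so $j=f$.
Hence $1,\alpha,\dots,\alpha^{f-1}$ is a basis of $\Q(\alpha)$.
In this basis, $D(\alpha)x=N(\alpha)$ is a non-singular $f\times f$ rational system of polynomial size, which we solve.
The basis $1,b^{1/q},\dots,b^{(f-1)/q}$ differs from ours only by order and by the rational factor $\alpha^{-f}$ on the elements other than $1$.
\end{proof}

\section{Approximation}\label{app:approx}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Suppose that $v^*(\hat s)>0$.
Under $(\sigma^*,\tau^*)$, some bottom component with $d\equiv1$ is then reachable from $\hat s$ along a path of fewer than $n$ steps.
This path alone shows that $v^*(\hat s)\ge(p\,b^{-\gamma r_{\max}})^n$.
Choose positive rationals
\[
\mu\le(p\,b^{-\gamma r_{\max}})^n\qquad\text{and}\qquad\rho\le\tfrac14\min\{1,\varepsilon\gamma\ln b\},
\]
each within a constant factor of its bound.
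Then $\log(1/(\rho\mu))$ is polynomial in the stated quantities.
Exponentials and logarithms can be evaluated to that many bits in polynomial time.
Lemmas~\ref{lem:round} and~\ref{lem:rational} therefore give, within the stated resources, a rational $x$ with $|x-v^*(\hat s)|\le\rho\mu$.

If $x<\mu/2$, then $v^*(\hat s)=0$ and $\ERisk^*(\hat s)=\infty$.
Otherwise $v^*(\hat s)\ge\mu$, so $|x/v^*(\hat s)-1|\le\rho$ and $|\ln(x/v^*(\hat s))|\le2\rho$.
Thus $-\frac1\gamma\log_bx$ is within $\varepsilon/2$ of $\ERisk^*(\hat s)$, and we output it with error less than $\varepsilon/2$.
\end{proof}

\end{document}
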